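\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\vcr}{v_\mathrm{cr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\begin{document}

\title{Exact asymptotics of dark-bright soliton trains in supercritical superfluid counterflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The edge of one superfluid flowing through another is known from experiments and simulations to shed dark-bright solitons. We prove this for weakly miscible Bose-Einstein condensates and determine the train in closed form. In the Landau-Lifshitz limit, at every relative speed above the critical one, a nondegenerate interface emits an unbounded number of identical solitons. Their depth, width, speed and spacing do not depend on the shape of the interface. The peak bright fraction is $4f(1-f)$, where $f$ is the bright fraction of the mixture. An error estimate transfers the result to the nonintegrable coupled Gross-Pitaevskii equations.
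\end{abstract}

\maketitle

Two superfluids can pass through each other without friction, but only up to a critical relative speed. Beyond it, uniform counterflow suffers a modulational instability (MI) \cite{Law}. Two-component Bose-Einstein condensates (BECs) give direct access to what follows. Hamner, Chang, Engels and Hoefer \cite{Hamner} drove two hyperfine states of $^{87}$Rb against each other and saw a train of dark-bright solitons \cite{Busch} detach from the edge of one component. They attributed it to a density jump in a slightly supercritical flow. Their analytical results concern the linear instability, and the train itself was obtained by simulating the coupled Gross-Pitaevskii (GP) equations.

In this Letter, we solve for the front of the train. We show that it forms at every supercritical speed, not only near threshold, and we give the profile and position of each soliton with an error bound. We then prove that the GP equations, with unequal scattering lengths, produce any prescribed number of these solitons when the mixture is sufficiently close to the miscibility boundary.

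Near that boundary the polarization decouples from the total density \cite{Qu} and obeys the easy-plane Landau-Lifshitz (LL) equation \cite{Congy}. Ivanov \emph{et al.} \cite{Ivanov} classified the evolution of jumps in this model by Whitham theory, for subcritical flow only. Other work treats fast counterflow \cite{Hoefer}, solitons from box-shaped data at equal couplings \cite{Romero}, MI in immiscible mixtures \cite{Mossman}, and the dispersionless limit at equal couplings \cite{Adriazola}. We know of no analytical solution of the supercritical interface problem.

Our method descends from the asymptotic solitons of Khruslov and Kotlyarov \cite{Khruslov}. Bertola and Minakov \cite{Bertola} analyzed these with Laguerre polynomials for the modified Korteweg--de Vries equation, where they also treated a growing number of oscillations. The closest result is that of Kotlyarov and Minakov \cite{KM}, who found a fixed number of leading solitons for a step in the scalar focusing nonlinear Schr\"odinger (NLS) equation. The logarithmic form of the position law below is theirs. That theory does not cover a repulsive mixture, whose spectral problem is of focusing type on one part of the real axis and of defocusing type on another.

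In a narrow channel, with $\hbar$ and the atomic mass set to one, the GP equations are
\begin{equation}\label{gp}
i\partial_t\psi_j=-\tfrac12\partial_z^2\psi_j+(g_{jj}\rho_j+g_{12}\rho_{3-j})\psi_j ,
\end{equation}
with $\rho_j=|\psi_j|^2$. Let $\bar\rho$ be the total background density, let $\Delta=g_{11}+g_{22}-2g_{12}>0$, and set
\[
\vcr^2=\bar\rho\Delta,\quad
\epsilon^2=\frac{2\Delta}{g_{11}+g_{22}+2g_{12}},\quad
\beta=\frac{g_{11}-g_{22}}{2\Delta}.
\]
We use the variables $x=\vcr z$ and $\tau=\vcr^2t/2$. As $\epsilon\to0$, the spin vector $\psi^\dagger\boldsymbol\sigma\psi/\bar\rho$ becomes, up to a uniform precession, a unit vector $m$ with
\begin{equation}\label{ll}
m_\tau=m\times(m_{xx}-m_3e_3).
\end{equation}
The local fraction of component 2 is $(1-m_3)/2$.

We place pure component 1 on the left. On the right is a mixture with a fraction $f\in(0,1)$ of component 2 and relative velocity $u_2-u_1=v\,\vcr$. Thus $m(x,0)$ is any smooth unit vector field with
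\begin{equation}\label{data}
m(x,0)=\begin{cases}e_3,&x\le-L,\\(s\cos vx,\,s\sin vx,\,w),&x\ge L,\end{cases}
\end{equation}
where $w=1-2f$ and $s=\sqrt{1-w^2}$. We take $v>1$, so that component 2 moves away from its edge as in Ref.~\cite{Hamner}, and define
\[
\kappa=s\sqrt{v^2-1}.
\]
Perturbations of the mixture with wavenumber $q$ have frequencies $2vwq\pm q\sqrt{q^2-\kappa^2}$ \cite{Ivanov}. The unstable band is $|q|<\kappa$, and the largest growth rate is $\gamma=\kappa^2/2$.

We call the interface \emph{nondegenerate} if its scattering coefficient $a(k)$, defined in Sec.~A of the Supplemental Material, has no zero on the half-line $vw+i[0,\infty)$. This excludes an unrelated soliton traveling at exactly the speed of the front. Other zeros are allowed. We prove there that the condition holds for every sufficiently steep monotone smoothing of the density jump.

\medskip\noindent\textbf{Theorem 1.} \emph{Problem \eqref{ll}, \eqref{data} has a global smooth solution. Let the interface be nondegenerate, fix $0<p<1/2$, and put $N=\lfloor\tau^p\rfloor$. As $\tau\to\infty$, uniformly for $x_0-\tau^p\le x\le x_N$,}
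\begin{equation}\label{main}
\frac{1-m_3}{2}=\sum_{n=0}^{N}B(x-x_n)+O\big(\tau^{-1/2}+\tau^{2p-1}\ln\tau\big),
\end{equation}
\emph{where}
\begin{align}
B(y)&=\frac{4f(1-f)}{1+\dfrac{v^2-w^2}{v^2-1}\sinh^2\kappa y},\label{prof}\\
x_n&=2vw\tau+\frac1\kappa\ln\frac{C_*\,(4\kappa^2\tau)^{2n+3/2}}{n!\,\Gamma(n+3/2)}.\label{pos}
\end{align}
\emph{The interface shape enters these formulas only through the constant $C_*>0$ of Eq.~\eqref{cstar}. If $|vw|\ne1$, then around each $x_n$ the whole vector $m$ agrees, to the same accuracy, with an exact one-soliton solution of Eq.~\eqref{ll}.}
\medskip

Each term of Eq.~\eqref{main} is a bright pulse of component 2 that fills a notch in component 1. Four predictions follow.

First, the peak bright fraction $4f(1-f)$ is independent of the flow speed. A balanced mixture produces black notches, and a dilute one concentrates its minority atoms fourfold.

Second, the solitons move at $(1-2f)(u_2-u_1)$ relative to the pure component. Their inverse width in physical units is
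\[
\vcr\kappa=2\sqrt{f(1-f)\,[(u_2-u_1)^2-\vcr^2]},
\]
which is the edge of the MI band.

Third, integrating Eq.~\eqref{prof} shows that each soliton carries
\[
\frac{2\bar\rho}{\vcr}\arctan\frac{s}{\sqrt{v^2-1}}
\]
bright atoms. This number tends to $\pi\bar\rho/\vcr$ at threshold for every $f$.

Fourth, $C_*$ cancels from the spacing,
\begin{equation}
x_{n+1}-x_n=\frac1\kappa\ln\frac{(8\gamma\tau)^2}{(n+1)(n+3/2)} .
\end{equation}
The train is therefore fixed, up to one overall shift, by the state of the mixture. This offers an explanation for the repeatability reported in Ref.~\cite{Hamner}. The spacing depends on time through $\gamma\tau$, so the train takes ever longer to separate as $v\downarrow1$, although its depth stays the same.

Equation \eqref{ll} is integrable, while Eq.~\eqref{gp} in general is not. The next result connects them.

\medskip\noindent\textbf{Theorem 2.} \emph{Fix $\beta$, the data \eqref{data}, and $\tau_1>0$. Start Eq.~\eqref{gp} with spin direction $m(x,0)$, zero total current, and the total density $\bar\rho\,[1+O(\epsilon^2)]$ specified in Sec.~D. For small $\epsilon$, the solution exists for $0\le\tau\le\tau_1$ and satisfies there}
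\begin{equation}\label{lim}
\sup_x\Big|\frac{\rho_{1,2}}{\bar\rho}-\frac{1\pm m_3}{2}\Big|\le C\epsilon .
\end{equation}
\emph{Hence, for a nondegenerate interface, any integer $K$ and any $\delta>0$, there is a time at which, for all small enough $\epsilon$, the GP densities are within $\delta\bar\rho$ of a train of at least $K$ solitons given by Eqs.~\eqref{prof} and \eqref{pos}.}
\medskip

The scattering lengths of Ref.~\cite{Hamner} give $\epsilon\approx0.085$ and $\beta=1/2$. Their typical density gives $\vcr\approx0.25$ in oscillator units, the value quoted there. For $\rho_2/\rho_1=0.3$ and relative speed $0.32$, our formulas give a peak fraction of $0.71$ and an inverse width of about $0.17$.

These numbers are asymptotic predictions, since we have not evaluated the constants in the error terms. In Theorem 2 the time is chosen before $\epsilon$. The theorems omit the trap, transverse dynamics, and the sound emitted by a jump in total current. They do not describe the train beyond its first $\tau^p$ solitons, and they make no claim about $v\le1$.

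In conclusion, supercritical counterflow provably converts a density interface into a dark-bright soliton train whose parameters are explicit. The mechanism is spectral. Above $\vcr$, a branch point of the mixture's spectrum leaves the real axis and sits at $E=vw+i\kappa$. This displacement produces MI in the bulk, and at the interface it produces a sequence of solitons that all have eigenvalue $E$. The speed-independent depth and the spacing law can be tested in a uniform channel without fitting parameters.

\onecolumngrid
\section*{Supplemental Material}

\subsection*{A. Scattering data}

Put $k=(\xi+\xi^{-1})/2$ and $\mu=(\xi-\xi^{-1})/2$, so that $\mu^2=k^2-1$. Contours are described in the $k$-plane and lifted to the $\xi$-sphere. We write $F^*(k)=\overline{F(\bar k)}$ for scalars and $F^\sharp(\xi)=F(\bar\xi)^\dagger$ for matrices.

With $A=\mathrm{diag}(\mu,\mu,k)$ and $\hat A=\mathrm{diag}(k\mu,k\mu,\mu^2)$, the known Lax pair (see \cite{Ivanov}) is $\Psi_x=U\Psi$, $\Psi_\tau=V\Psi$, where
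\begin{equation}\label{lax}
U=-\tfrac i2(Am)\cdot\boldsymbol\sigma,\qquad V=-\tfrac i2(Aj-\hat Am)\cdot\boldsymbol\sigma .
\end{equation}
Its compatibility condition is
\[
A(m_\tau-j_x+m\times m_3e_3)+\hat A(m_x+m\times j)=0 .
\]
If $j\cdot m=0$, this holds for all $\xi$ exactly when $j=m\times m_x$ and $m$ solves Eq.~\eqref{ll}.

Let $k_0=vw$, $E=k_0+i\kappa$, and
\[
X^2=(kw-v)^2+\mu^2s^2=(k-E)(k-\bar E),\qquad X\sim k\ \text{ as }k\to\infty .
\]
In the half-plane $\re k\le k_0+d$, with $d>0$ small, we continue $X$ from the left and cut along $[E,E+d]$ and its conjugate. Then $X<0$ on the real part of this half-plane.

At $\tau=0$, let $\Phi$ be the matrix solution of $\Psi_x=U\Psi$ that equals $e^{-ikx\sigma_3/2}$ for $x\le-L$. Let $\chi$ be the vector solution with
\[
\chi=e^{iXx/2}e^{-ivx\sigma_3/2}\binom{-\mu s}{X+kw-v}\quad(x\ge L),\qquad
\chi=\binom{\mu b\,e^{-ikx/2}}{a\,e^{ikx/2}}\quad(x\le-L).
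\]
The second formula defines $a$ and $b$, which are entire in the pair $(k,X)$. Put $r=b/a$. Constancy of Wronskians gives
\begin{equation}\label{wr}
D:=aa^*+\mu^2bb^*=2X(X+kw-v),\qquad
r_+-r_-=\frac{2sX_+}{a_+a_-}\quad\text{on }[E,E+d].
\end{equation}
The factor $X+kw-v$ can vanish only where $\mu=0$. In our half-plane such a point has $X=-|kw-v|=kw-v\neq0$, because $v>|w|$. So $D\ne0$ there except at $E$ and $\bar E$, and $D>0$ on the real axis. In particular $1+\mu^2|r|^2>0$ at $k_0$, even when $\mu^2<0$.

For large $\xi$, $U=-\frac{ik}2m\cdot\boldsymbol\sigma+O(1/\xi)$. Repeated diagonalization on the finite interval $[-L,L]$ gives the following standard estimates.
\begin{itemize}
\item For $\im k\ge0$, $a/k$ tends to a constant of modulus $\sqrt{2(1+w)}$.
\item For $\im k\ge0$, the vectors $\Phi_1e^{ikx/2}$ and $\chi e^{-ikx/2}/a$ tend to the columns of an $SU(2)$ matrix that diagonalizes $m\cdot\boldsymbol\sigma$. Here $\Phi_1$ is the first column of $\Phi$.
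\item $b=O(|k|^{-\infty})$ in each horizontal strip, and $b=O(e^{2L|\im k|})$ in all directions.
\end{itemize}
Set $\hat a=a/\sqrt D$ and $\hat b=b/\sqrt D$. We multiply $\chi$ by a constant phase so that $\hat a\to1$ at infinity. This changes $r_+-r_-$ in no way, and changes the right side of the second identity in \eqref{wr} only by a phase.

\emph{Steep interfaces are nondegenerate.} Let $m(x,0)=(\sin\vartheta\cos vx,\sin\vartheta\sin vx,\cos\vartheta)$ with $0\le\vartheta(x)\le\arccos w$. Let $e$ be the unit bisector of $e_3$ and $(s,0,w)$. For small $L$ we have $e\cdot m\ge c>0$ on $[-L,L]$. On the line $\re k=k_0$, the form $Q=\chi^\dagger(e\cdot\boldsymbol\sigma)\chi$ satisfies
\[
Q_x=[(e\cdot m)\im k+O(1)]\,|\chi|^2 .
\]
For $\im k$ above a bound independent of $L$, $Q$ is therefore increasing. Also $Q(L)<0$, since $\chi(L)$ is close to the $-1$ eigenspace of $m\cdot\boldsymbol\sigma$. Thus $Q(-L)<0$, whereas $a=0$ would give $Q(-L)>0$. On the remaining bounded segment, $|a|\to|X+kw-v|\ne0$ uniformly as $L\to0$. This proves the claim.

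\subsection*{B. The global solution}

Let $\theta=kx-\mu^2\tau$ and
\[
Y=\mat1{\mu re^{-i\theta}}01,\qquad
Z=\mat{\hat a^*}{\mu\hat be^{-i\theta}}{-\mu\hat b^*e^{i\theta}}{\hat a}
=Y\mat10{-\mu\hat a\hat b^*e^{i\theta}}1\hat a^{-\sigma_3}.
\]
Following Zhou \cite{Zhou2}, choose a disk $|k|<R$ containing $\pm1$, $E$ and all zeros of $a$ in the upper half-plane. We seek $\hat\Phi$, holomorphic for $0<|\xi|<\infty$, such that the following matrix is bounded:
\[
M=\hat\Phi\ \text{ in the disk},\qquad M=\hat\Phi Y\ \text{ outside and above},\qquad M=\hat\Phi(Y^\sharp)^{-1}\ \text{ outside and below}.
\]
This is a Riemann-Hilbert problem on the circle and two real half-lines. Its jump on the half-lines is $Y^\sharp Y$, which is positive definite and tends rapidly to $I$.

We use Zhou's theorem \cite{Zhou1}: a problem with Schwarz-symmetric contour and jumps, whose jump on the real axis has positive definite real part, has a unique solution normalized at infinity. It applies in the $\xi$-plane for every $(x,\tau)$. The solution is smooth in $(x,\tau)$ because $r$ decays rapidly.

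Renormalize by a constant left factor so that $\hat\Phi=I$ at $\xi=1$. Uniqueness then gives
\[
\det M=1,\qquad M^\sharp M=I,\qquad M(1/\xi)=\sigma_3M(\xi)\sigma_3 .
\]
In particular, $M(\pm1)$ are diagonal and unitary. A further diagonal unitary factor, unique up to sign, arranges
\begin{equation}\label{norm}
M_{11}(1)M_{11}(-1)=1 .
\end{equation}
Define $m$ by $m\cdot\boldsymbol\sigma=M(\infty)\sigma_3M(\infty)^{-1}$. Then
\begin{equation}\label{rec}
m_3=\tfrac12\operatorname{tr}\,[M(\infty)^{-1}M(0)] .
\end{equation}

For $\Psi=\hat\Phi e^{-i\theta\sigma_3/2}$, Liouville's theorem shows that $\Psi_x\Psi^{-1}$ and $\Psi_\tau\Psi^{-1}$ are Laurent polynomials in $\xi$ of degrees one and two. The symmetry $\xi\mapsto1/\xi$ and Eq.~\eqref{norm} force the form \eqref{lax}. Since $\operatorname{tr}V^2=-\mu^4/2+O(k^2)$, we have $j\cdot m=0$. Hence $m$ solves Eq.~\eqref{ll}. At $\tau=0$, Sec.~A shows that $\hat\Phi=\Phi e^{ikx\sigma_3/2}$ solves the problem, so $m$ has the given initial value.

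We next check the far fields for $0\le\tau\le\tau_1$. Replace the disk by the rectangle $|\im k|<R$, $|\re k|<c|x|$, with $c=c(\tau_1)$ small. As $x\to-\infty$, the jumps on its horizontal sides are exponentially close to $I$. The other jumps are $I+O(|x|^{-\infty})$ by the decay of $r$. The same holds for their derivatives. Thus $m-e_3$ decays rapidly with all derivatives.

For $x\to+\infty$, let $\Psi^{\rm pw}$ solve the Lax pair of the exact wave $m_1+im_2=se^{i[vx-w(v^2-1)\tau]}$, with $\Psi^{\rm pw}=\Psi$ for $\tau=0$, $x\ge L$. Let $Z_0=Z|_{\theta=0}$. For large $k$, $\Psi^{\rm pw}Z_0$ is a bounded matrix times $e^{-i\Theta\sigma_3/2}$, where $\Theta=X[x-(k+k_0)\tau]$. Consider the matrix equal to $\Psi(\Psi^{\rm pw})^{-1}$ inside the rectangle, to $M\hat a^{-\sigma_3}e^{-i\theta\sigma_3/2}(\Psi^{\rm pw}Z_0)^{-1}$ above it, and to the $\sharp$-reflected inverse below it. This matrix is bounded. Its jumps differ from $I$ by bounded multiples of $\mu(b^*/a)e^{i\Theta}$ and of the reflection of this function, which are again $O(x^{-\infty})$. By Eq.~\eqref{norm} the matrix is $\pm I+O(x^{-\infty})$, so $m$ approaches the exact wave rapidly with all derivatives.

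The solution is unique in this class. Indeed, the difference $u$ of two solutions obeys $\frac d{d\tau}\|u\|_{H^1}^2\le C\|u\|_{H^1}^2$.

\subsection*{C. Proof of Theorem 1}

Write $x=2k_0\tau+y$, so that $\theta=ky-\tau(k-k_0)^2+\tau(k_0^2+1)$. Put $x_{-1}=-\infty$ and choose $n\le N$ with $x_{n-1}<x\le x_n$. In the stated window, $|y|=O(\tau^p\ln\tau)$, and so
\[
\eta_*:=(n+1)(1+n+|y|)/\tau=O(\tau^{2p-1}\ln\tau).
\]
All constants below are independent of $n$, $x$ and $\tau$.

\emph{1. Deformation.} By nondegeneracy, we may fix $d<\kappa/2$ so that $a\neq0$ for $|\re k-k_0|\le d$, $\im k\ge0$, including both sides of the cut. If $k_0\ne\pm1$, we also require $2d<|k_0\mp1|$.

Let $\Gamma_R$ consist of the segments from $k_0$ to $k_0+d\pm id$, continued vertically to infinity. Let $\Gamma_L$ be its mirror image in the line $\re k=k_0$. Define
\[
W=\begin{cases}
\hat\Phi&\text{right of }\Gamma_R,\\
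\hat\Phi Y\ \text{ and }\ \hat\Phi(Y^\sharp)^{-1}&\text{in the upper and lower regions between the curves},\\
\hat\Phi Z&\text{left of }\Gamma_L.
\end{cases}
\]
The matrix $Z$ is holomorphic left of $\Gamma_L$ because $D\neq0$ there, whatever zeros $a$ may have.

Orient $\Gamma_L$ upward. Let $F=\ln\hat a$ on its upper half and $F=-\ln\hat a^*$ on its lower half, with $F\to0$ at infinity. Put
\begin{equation}\label{T}
T(k)=\exp\Big[\frac1{2\pi i}\int_{\Gamma_L}\frac{F(k')\,dk'}{k'-k}\Big],\qquad
\mathcal B=\frac{k-E}{k-\bar E},\qquad W_n=WT^{\sigma_3}\mathcal B^{-n\sigma_3}.
\end{equation}
The factor $T$ cancels the diagonal part of the jump on $\Gamma_L$. It is bounded, satisfies $TT^*=1$, and behaves like a constant times $(k-k_0)^{-i\nu}$ near $k_0$, where $2\pi\nu=\ln(1+\mu^2|r|^2)|_{k_0}$.

In the upper half-plane, $W_n$ has only triangular jumps. Their off-diagonal entries are, up to orientation,
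\[
\mu r\,T^{-2}\mathcal B^{2n}e^{-i\theta}\ \text{ on }\Gamma_R,\qquad
\mu\hat a\hat b^*T^{2}\mathcal B^{-2n}e^{i\theta}\ \text{ on }\Gamma_L,\qquad
\mu(r_+-r_-)T^{-2}\mathcal B^{2n}e^{-i\theta}\ \text{ on }[E,E+d].
\]
The jumps in the lower half-plane follow by reflection. The first two entries are bounded by
\[
C\exp\{\im k\,[C(1+n+|y|)-2\tau|\re k-k_0|]\}.
\]
Together with the decay of $b$, this shows that $W_n$ and $M$ have the same limits at $\xi=0,\infty$. Outside the disks of radius $d/2$ about $k_0$, $E$ and $\bar E$, all jumps are $I+O(e^{-c\tau})$.

\emph{2. The point $k_0$.} Suppose first that $k_0\neq\pm1$. We use the parabolic-cylinder model \cite{DIZ} in the variable $\lambda=\sqrt\tau(k-k_0)$. Its jumps on the two right rays have entries $q_1\lambda^{2i\nu}e^{i\lambda^2}$ and $q_2\lambda^{-2i\nu}e^{-i\lambda^2}$. On the opposite rays the same entries are divided by $1+q_1q_2=e^{2\pi\nu}$. For $q_2=\pm\bar q_1$ and $1+q_1q_2>0$, this model has a bounded solution of the form $I+O(1/\lambda)$, uniformly in $\arg q_1$.

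Section A verifies these conditions, with the plus sign for $|k_0|>1$ and the minus sign for $|k_0|<1$. Our jumps differ from those of the model by at most
\[
C(1+n+|y|)\,|k-k_0|\,(1+|\ln|k-k_0||)\,e^{-\tau|k-k_0|^2/2}.
\]
Since $p<1/2$, this is $o(1)$ in $L^\infty$. Its $L^1$ norm and squared $L^2$ norm are $o(\tau^{-1/2})$. The mismatch on the boundary of the disk is $O(\tau^{-1/2})$.

If $k_0=\pm1$, no local model is needed. The factor $\mu$ bounds the jump entries by $C|\xi-k_0|e^{-c\tau|\xi-k_0|^4}$. This is $o(1)$ in $L^\infty$, and its $L^1$ norm and squared $L^2$ norm are $O(\tau^{-1/2})$.

\emph{3. The point $E$.} Put $k=E+\varsigma$. The matrix $WT^{\sigma_3}(k-\bar E)^{n\sigma_3}$ has an upper triangular jump on $0<\varsigma<d$. By Eq.~\eqref{wr}, its entry is
\[
\omega(\varsigma)=c_n\,\varsigma^{1/2}e^{-2\kappa\tau\varsigma}u(\varsigma),\qquad
c_n=\frac{c_0}{(2i\kappa)^{2n}},\qquad
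|c_0|=\frac{2s\sqrt{2\kappa}\,|\mu(E)|}{|a(E)T(E)|^2}\,e^{\kappa y}.
\]
Here $c_0$ is a constant multiple of $e^{-i\theta(E)}$, and
\[
|u|\le C,\qquad |u-1|\le C[(1+n+|y|)\varsigma+\tau\varsigma^2].
\]
These bounds remain true if we set $u=0$ for $\varsigma>d$.

Let $L_j$ be the monic Laguerre polynomials for the weight $\varsigma^{1/2}e^{-2\kappa\tau\varsigma}$ on $(0,\infty)$. Their norms are
\[
\|L_j\|^2=j!\,\Gamma(j+\tfrac32)\,(2\kappa\tau)^{-2j-3/2}.
\]
By the three-term recurrence, multiplication by $\varsigma$ has norm at most $C(n+1)/\tau$ on polynomials of degree at most $n$. The Gram matrix of $\omega/c_n$ in the orthonormal Laguerre basis is therefore $I+O(\eta_*)$ in operator norm. Consequently the monic orthogonal polynomials $\pi_j$ of $\omega$ exist for $j\le n$, and
\[
\|\pi_j-L_j\|\le C\eta_*\|L_j\|,\qquad h_j:=\int\pi_j^2\,\omega\,d\varsigma=c_n\|L_j\|^2[1+O(\eta_*)].
\]
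The zeros of $L_j$ lie in $[0,C(n+1)/\tau]$, and $\|L_j\|/\|L_{j-1}\|\le Cj/\tau$. Expanding $\pi_j$ in the $L_i$ gives $\pi_j=\varsigma^j[1+O(\eta_*)]$ on the circle $|\varsigma|=d/2$. On that circle, orthogonality also gives
\[
\mathcal C_j(\varsigma):=\int_0^d\frac{\pi_j\,\omega\,d\varsigma'}{\varsigma'-\varsigma}
=\frac1{\pi_j(\varsigma)}\int_0^d\frac{\pi_j^2\,\omega\,d\varsigma'}{\varsigma'-\varsigma}
=-\frac{h_j}{\varsigma^{j+1}}[1+O(\eta_*)].
\]
Where the circle meets the cut we indent the path slightly. The integrand there is analytic and exponentially small compared with $h_j$.

The Fokas-Its-Kitaev matrix \cite{FIK}
\[
P=\mat{\pi_n}{\mathcal C_n/2\pi i}{-2\pi i\,\pi_{n-1}/h_{n-1}}{-\mathcal C_{n-1}/h_{n-1}}
\]
has unit determinant and exactly the required jump. For $n=0$ its second row is $(0,1)$. Define $\eta_n=-c_n\|L_n\|^2/2\pi i$. On the circle,
\begin{equation}\label{match}
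P\varsigma^{-n\sigma_3}=\mat1{\eta_n/\varsigma}{-4\kappa^2/(\eta_{n-1}\varsigma)}1 ,
\end{equation}
with relative error $O(\eta_*)$ in each entry. The lower left entry is absent for $n=0$.

Since $|\mu(E)|^2=|E^2-1|=v^2-w^2$, we find
\[
|\eta_n|=2\kappa\, e^{\kappa(x-x_n)},
\]
with $x_n$ given by Eq.~\eqref{pos} and
\begin{equation}\label{cstar}
C_*=\frac{\pi\,|a(E)T(E)|^2}{2\kappa s\sqrt{v^2-w^2}} .
\end{equation}
For $x_{n-1}<x\le x_n$, both off-diagonal entries in Eq.~\eqref{match} are bounded, and their product is $O(n^2/\tau^2)$. At least one of them is therefore $O(\eta_*)$. It is the lower entry if $x$ is nearer to $x_n$, and the upper entry otherwise.

\emph{4. The soliton.} For $\eta=\mu(E)\hat\eta$, put $\alpha=(E^2-1)|\hat\eta|^2/4\kappa^2$ and
\[
M_\eta=\frac1{\sqrt{|1+\alpha|^2+|\hat\eta|^2}}
\mat{1+\bar\alpha\mathcal B}{\mu\hat\eta/(k-E)}{-\mu\bar{\hat\eta}/(k-\bar E)}{1+\alpha/\mathcal B}.
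\]
This matrix has unit determinant and both symmetries of $M$. Away from its poles it is bounded uniformly in $\eta$. A residue calculation shows that
\[
M_\eta\mat1{-\eta/\varsigma}01\qquad\text{and}\qquad
M_\eta\mathcal B^{-\sigma_3}\mat10{4\kappa^2/(\eta\varsigma)}1
\]
are holomorphic at $E$. For $\eta\propto e^{-i\theta(E)}$, the argument of Sec.~B shows that $M_\eta$ generates an exact solution of Eq.~\eqref{ll}. If $|\eta|=2\kappa e^{\kappa y'}$, its bright fraction is
\begin{equation}\label{sol}
\frac{|\hat\eta|^2}{|1+\alpha|^2+|\hat\eta|^2}
=\frac{2\kappa^2}{|E^2-1|\cosh2\kappa y'+|E|^2-1}=B(y'),
\end{equation}
where we used $|E|^2=v^2+w^2-1$.

\emph{5. The error.} Take $M^{\rm out}=M_{\eta_n}$ if $x$ is nearer to $x_n$, and $M^{\rm out}=M_{\eta_{n-1}}\mathcal B^{-\sigma_3}$ otherwise. Let $H$ be the corresponding holomorphic product from step 4. Define $\mathcal R$ as follows.
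\begin{itemize}
\item Outside the disks, $\mathcal R=W_n(M^{\rm out})^{-1}$.
\item In the disk at $E$, $\mathcal R=WT^{\sigma_3}(k-\bar E)^{n\sigma_3}P^{-1}H^{-1}$. The disk at $\bar E$ is treated by reflection.
\item In the disk at $k_0$, $\mathcal R=W_nP_c^{-1}(M^{\rm out})^{-1}$, where $P_c$ is the model of step 2, or $I$ if $k_0=\pm1$.
\end{itemize}
Then $\mathcal R$ is bounded and has no poles. Its jump $J$ lives on a fixed contour. By steps 1--3, $\|J-I\|_\infty\to0$ and
\[
\|J-I\|_1+\|J-I\|_2^2=O(\tau^{-1/2}+\eta_*).
\]
Near $\xi=0$ and $\xi=\infty$, $J-I$ is exponentially small in $\tau$ and vanishes to all orders. The Neumann series for the singular integral equation therefore gives
\[
\mathcal R(\infty)^{-1}\mathcal R(0)=I+O(\tau^{-1/2}+\eta_*).
\]
By Eqs.~\eqref{rec} and \eqref{sol}, $(1-m_3)/2$ equals the profile of the nearest soliton up to this error. The other terms of the sum in Eq.~\eqref{main} total $O(N^2/\tau^2)$. This proves Eq.~\eqref{main}.

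If $k_0\ne\pm1$, the same estimate holds at $\xi=\pm1$, where $Y$, $Z$, $M$ and $M^{\rm out}$ are all diagonal. The factors $Z$, $T$ and $\mathcal B$ there do not depend on $(x,\tau)$. Equation \eqref{norm} then determines $\mathcal R(\infty)$ up to sign and the same error. Hence $m$ is close to the exact soliton, rotated about $e_3$ by an angle that depends only on the soliton's index. \hfill$\square$

\subsection*{D. Proof of Theorem 2}

We use a modulated energy, in the spirit of Ref.~\cite{LinZhang}. Divide $\psi$ by $\sqrt{\bar\rho}$ and remove a uniform phase from each component. Equation \eqref{gp} becomes
\begin{equation}\label{sgp}
i\psi_\tau=-\psi_{xx}+\big\{\epsilon^{-2}(\rho-1)+\beta S+[\beta(\rho-1)+S/2-\epsilon^2\Lambda_0]\sigma_3\big\}\psi ,
\end{equation}
where $\rho=|\psi|^2$, $S=\psi^\dagger\sigma_3\psi$, and the constant $\Lambda_0$ is free.

Choose a smooth unit spinor $\zeta$ with $\zeta^\dagger\boldsymbol\sigma\zeta=m$ and $\zeta^\dagger\zeta_x=0$. Complete it to $G=(\zeta,\zeta^\perp)\in SU(2)$. Then $\zeta_x=q\zeta^\perp$ with $|q|=|m_x|/2$. Equation \eqref{ll} states that
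\[
i\zeta_\tau=-\zeta_{xx}+(\Pi+\tfrac12m_3\sigma_3)\zeta
\]
for a real function $\Pi$. The balance law for the vanishing current $\im\zeta^\dagger\zeta_x$ gives $(\Pi+2|q|^2+m_3^2/4)_x=0$. After a $\tau$-dependent change of phase, we may thus take
\[
\Pi=\Pi_0-|m_x|^2/2-m_3^2/4
\]
with any constant $\Pi_0$. Define $\varrho$, $\rho_0$ and $\Lambda$ by
\[
\varrho+\beta(1+\epsilon^2\varrho)m_3=\Pi,\qquad \rho_0=1+\epsilon^2\varrho,\qquad \Lambda=\varrho(\beta+m_3/2)-\Lambda_0 .
\]
The difference of the limits of $\Lambda$ at $\mp\infty$ is affine in $\Pi_0$, with slope $(1-w)/2+O(\epsilon^2)\neq0$. We can therefore choose bounded $\Pi_0$ and $\Lambda_0$ so that both limits vanish. By Sec.~B, $\Lambda$, $\varrho_x$ and $\varrho_\tau$ then decay rapidly with all derivatives, uniformly in small $\epsilon$.

The initial state in Theorem 2 is $\psi=\sqrt{\rho_0}\,\zeta$ at $\tau=0$. The function $\sqrt{\rho_0}\,\zeta$ solves Eq.~\eqref{sgp} up to a smooth, rapidly decaying residual. Semilinear theory thus gives a solution with $\psi-\sqrt{\rho_0}\,\zeta\in H^j$ for all $j$, which continues as long as $\psi$ is bounded.

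Put $\phi=G^\dagger\psi$ and $\Sigma=G^\dagger\sigma_3G$, and define the deviations
\[
\tilde\rho=\rho-\rho_0,\qquad
\tilde S=S-\rho_0m_3=m_3\tilde\rho-2m_3|\phi_2|^2+2\re(\Sigma_{21}\phi_1\bar\phi_2).
\]
Equation \eqref{sgp} becomes
\[
i\phi_\tau=\mathcal L\phi+\big[\epsilon^{-2}\tilde\rho+\beta\tilde S+(\epsilon^2\Lambda+\beta\tilde\rho+\tilde S/2)\Sigma\big]\phi .
\]
The operator $\mathcal L$ is symmetric, and the equation for $\zeta$ says that it annihilates the constant vector $(1,0)^T$. This forces
\[
\mathcal L\phi=-\phi_{xx}+\big(2(\bar q\phi_2)_x,\ -2q\phi_{1,x}+d_0\phi_2\big)^T,
\]
where $d_0$ is real and has bounded derivatives. The flow is generated by the Hamiltonian
\[
\mathcal H=\int\Big[|\phi_x|^2-4\re(q\phi_{1,x}\bar\phi_2)+d_0|\phi_2|^2+\frac{\tilde\rho^2}{2\epsilon^2}+\beta\tilde\rho\tilde S+\frac{\tilde S^2}4+\epsilon^2\Lambda\tilde S\Big]dx .
\]

Let $\mathcal E=\|\phi_x\|^2+\epsilon^{-2}\|\tilde\rho\|^2+\|\phi_2\|^2$, with $L^2$ norms, and suppose that $|\phi|\le2$. Only the explicit time dependence of $\mathcal H$ contributes to $d\mathcal H/d\tau$. At fixed $\phi$,
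\[
\partial_\tau\tilde\rho=-\epsilon^2\varrho_\tau,\qquad
\|\tilde S\|+\|\partial_\tau\tilde S\|\le C(\|\tilde\rho\|+\|\phi_2\|+\epsilon^2).
\]
The term containing $\epsilon^{-2}$ contributes $-\int\tilde\rho\,\varrho_\tau\,dx\le C\epsilon\sqrt{\mathcal E}$. Hence $d\mathcal H/d\tau\le C(\mathcal E+\epsilon^2)$.

In the equation for $\phi_2$, the large potential $\epsilon^{-2}\tilde\rho$ is real and does not change $\|\phi_2\|$. Therefore $\frac d{d\tau}\|\phi_2\|^2\le C(\mathcal E+\epsilon^2)$ as well. For a large constant $C_1$ and small $\epsilon$, Young's inequality gives
\[
\mathcal H+C_1\|\phi_2\|^2\ge\mathcal E/4-C\epsilon^4 .
\]
Initially the left side is $O(\epsilon^4)$. Gronwall's inequality yields $\mathcal E\le C\epsilon^2$ on $[0,\tau_1]$.

The bound $\|u\|_\infty^2\le2\|u\|\|u_x\|$ now gives $\|\phi_2\|_\infty\le C\epsilon$ and $\|\tilde\rho\|_\infty\le C\epsilon^{3/2}$. For small $\epsilon$, the assumption $|\phi|\le2$ thus persists up to $\tau_1$. Moreover $\rho=1+O(\epsilon)$ and $S=m_3+O(\epsilon)$, which is Eq.~\eqref{lim}.

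For the last statement, choose $\tau_1$ so large that $N\ge K+1$ and the error in Eq.~\eqref{main} is below $\delta/2$. Then choose $\epsilon$ with $C\epsilon<\delta/2$. \hfill$\square$

\end{document}
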